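\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{amsmath}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\def\z{{\bf Z}}
\def\n{{\bf N}}
\def\c{{\bf C}}
\def\f{{\bf F}}
\def\l{{\mathcal L}}
\def\vs{\bigskip}
\def\lvs{\vskip 6pt}

\thispagestyle{empty}
\null
\vskip 2truecm
\noindent{\normalsize \bf A DISCRETE KAC ALGEBRA WHICH DOES NOT ACT ON THE HYPERFINITE FACTOR}
\vskip 1truecm
\baselineskip=12pt
We construct a discrete quantum group of Kac type which acts outerly on the free group factor $L(\f_\infty)$, and whose only action on the hyperfinite $II_1$ factor $R$ is the trivial one. No group behaves in this way. This gives a negative answer to a question recorded by T. Banica. The example has continuum many irreducible representations, and the countable case is left open. Among second countable quantum groups, we show that the quantum double of $S_n^+$ with $n\geq 5$ has no non-trivial trace preserving action on $R$, and we deduce a rigidity property of the outer actions of the dual of $S_n^+$ on $R$.
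\vskip 1truecm

\baselineskip=15pt

{\bf 1. INTRODUCTION}

\vs

The fixed point subfactors of Banica \cite{b1} start from a minimal action of a compact quantum group of Kac type on a $II_1$ factor. In asking when they can be made hyperfinite, Banica points to a stronger, well-known question: whether all discrete quantum groups of Kac type have outer actions on the hyperfinite $II_1$ factor $R$.

A group can be too large to act faithfully on any separable algebra. So the question concerns the quantum groups which act outerly on at least one $II_1$ factor with separable predual. All those with countably many irreducible representations do (see \cite{va}). For groups there is no further restriction. Indeed, such a group has a faithful orthogonal representation on a separable Hilbert space, and Blattner's construction \cite{bl} turns this into an outer action on $R$. We show that quantum groups are different.

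\lvs

{\bf THEOREM 1.1.} {\it There is a discrete quantum group $\Gamma$ of Kac type with the following properties.

(i) $\Gamma$ acts outerly on $L(\f_\infty)$.

(ii) every action of $\Gamma$ on $R$ is trivial. So is every trace preserving action of $\Gamma$ on an injective finite von Neumann algebra with separable predual.}

\lvs

The quantum group $\Gamma$ is a subgroup of Voigt's quantum permutation group $Sym^+(X)$ of a countably infinite set \cite{vo}. It is generated by the usual permutations and by the simplest non-classical ones, which are made of $2\times 2$ blocks. In particular $Sym^+(X)$ has no faithful action on $R$, and we will see that it too acts outerly on $L(\f_\infty)$.

The closest earlier results are due to Vaes \cite{va}. Extending a theorem of Banica, he proved that a discrete Kac algebra with a faithful corepresentation in $R$ acts outerly on $R$. He also proved that a locally compact quantum group which acts strictly outerly on an injective factor is co-amenable. That condition is automatic for discrete quantum groups, and we know of no earlier obstruction for them which comes from hyperfiniteness. For recent positive results on tensor categories, see \cite{ki}.

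Two known principles are behind the proof. The first is the automatic continuity theorem of Kechris and Rosendal \cite{kr}, which produces elements ``of finite support'' in any action. The second is that invariance under quantum permutations forces freeness, as in the de Finetti theorem of K\"ostler and Speicher \cite{ks}. Automatic continuity only applies to the classical permutations. Our main task is to show that it controls the quantum ones as well.

The first principle needs the full symmetric group, so $\Gamma$ has continuum many irreducible representations. {\it We do not settle the question for quantum groups with countably many irreducible representations, nor Banica's weaker question on minimal actions with hyperfinite fixed point algebra.} The next two theorems show that hyperfiniteness restricts second countable quantum groups too. We write $S_n^+$ for the quantum permutation group of $n$ points.

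\lvs

{\bf THEOREM 1.2.} {\it Let $G$ be a compact quantum group of Kac type. Suppose that its quantum double acts on an injective finite von Neumann algebra, preserving a faithful normal trace.

(i) the action of $G$ factors through a quotient of $G$ with amenable dual.

(ii) if $G=S_n^+$ with $n\geq 5$ then the action of the double is trivial.}

\lvs

{\bf THEOREM 1.3.} {\it Let the dual of $S_n^+$ with $n\geq 5$ act on $R$, preserving the trace. If $P\subset R$ is an invariant subfactor on which the action is outer then $P^\prime\cap R$ is pointwise fixed.}

\lvs

Some comments on these two statements are in order.

-- The double of $S_n^+$ acts faithfully on $L(\f_\infty)$ by \cite{va}. Vaes' obstruction excludes its strictly outer actions on $R$. Theorem 1.2 excludes all the non-trivial trace preserving ones.

-- Part (i) of theorem 1.2 is a quantum analogue of the theorems on amenable invariant random subgroups \cite{bdl} and amenable invariant subalgebras \cite{aho}. Those rest on the Furstenberg boundary, whose version for quantum doubles is in \cite{hhn}. We use instead an idempotent given by Ellis' lemma, which is also the idea underlying Hamana's construction of such boundaries.

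-- Theorem 1.3 fails for every non-trivial countable group, as the diagonal action on $R\otimes R$ shows. Banica observes in \cite{b1} that actions of a quantum group cannot be tensored. For the dual of $S_n^+$ the theorem shows that no substitute for this operation stays within hyperfinite factors.

We fix our conventions in \S 2. The quantum group $\Gamma$ and its action on $L(\f_\infty)$ are constructed in \S 3. In \S 4 we study the elements of finite support, and in \S 5 we finish the proof of theorem 1.1. Theorems 1.2 and 1.3 are proved in \S 6 and \S 7, which are independent of \S 3--\S 5.

\vs

{\bf 2. ACTIONS AND GRADINGS}

\vs

We follow the notations of \cite{b1}, with no countability assumption. Thus $A$ is a compact Kac algebra, with comultiplication $\delta$ and Haar trace $h$. A corepresentation is always finite dimensional and unitary, unless stated otherwise. It is an element $u\in\l(H_u)\otimes A$ with $(id\otimes\delta)u=u_{12}u_{13}$. We put $u\otimes v=u_{13}v_{23}$, and $Hom(u,v)$ is the space of intertwiners from $u$ to $v$. Finite von Neumann algebras come with a faithful normal unital trace $tr$.

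The discrete quantum group dual to $A$ is denoted by $\widehat{A}$. Its actions are usually defined as morphisms $M\to(\prod_u\l(H_u))\otimes M$, the product being over the irreducible corepresentations. We write them in components.

\lvs

{\bf DEFINITION 2.1.} {\it An action of $\widehat{A}$ on a finite von Neumann algebra $M$ is a family of normal unital $*$-morphisms $\alpha_u:M\to\l(H_u)\otimes M$, one for each corepresentation $u$, such that

(i) $\alpha_1=id$ and $\alpha_{u\otimes v}=(id\otimes\alpha_v)\alpha_u$.

(ii) $(T\otimes 1)\alpha_u(x)=\alpha_v(x)(T\otimes 1)$ for $T\in Hom(u,v)$ and $x\in M$.

(iii) $(id\otimes tr)\alpha_u(x)=tr(x)1$ for $x\in M$.

\noindent The action is trivial if $\alpha_u(x)=1\otimes x$ for all $u,x$. It is outer if for all $u,v$
$$\{T\in\l(H_u,H_v)\otimes M\mid T\alpha_u(x)=\alpha_v(x)T\mbox{ for all }x\in M\}=Hom(u,v)\otimes 1$$}

\lvs

So our actions preserve the trace. For the quantum group of theorem 1.1 and for factors this is no restriction (see the end of \S 5).

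By Woronowicz' Tannaka--Krein theorem (see \cite{nt}), a rigid $\c^*$-tensor category with simple unit, together with a unitary tensor functor to the finite dimensional Hilbert spaces, is the corepresentation category of a compact quantum group. This is of Kac type when each object $u$ has a conjugate on $\overline{H}_u$ for which the duality morphisms are the canonical vectors $\sum e_a\otimes\overline{e}_a$ and $\sum\overline{e}_a\otimes e_a$.

\lvs

{\bf PROPOSITION 2.1.} {\it Let $K$ be a finite group. Suppose that to each unitary representation $\sigma$ of $K$ is associated a corepresentation $v_\sigma$ on the same space, such that $v_1=1$, $v_{\sigma\otimes\sigma^\prime}=v_\sigma\otimes v_{\sigma^\prime}$ and $Hom(\sigma,\sigma^\prime)\subset Hom(v_\sigma,v_{\sigma^\prime})$. If $\alpha$ is an action on $M$ then $M$ is the direct sum of the spaces
$$M(k)=\{x\in M\mid\alpha_{v_\sigma}(x)=\sigma(k)\otimes x\mbox{ for all }\sigma\},\qquad k\in K$$
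We have $M(k)M(l)\subset M(kl)$ and $M(k)^*=M(k^{-1})$, and the trace vanishes on $M(k)$ for $k\neq 1$.}

\lvs

{\bf PROOF.} By condition (ii), the family $\sigma\mapsto\alpha_{v_\sigma}(x)$ is an element of $\c[K]\otimes M$. So there are unique elements $x_k$ with $\alpha_{v_\sigma}(x)=\sum_k\sigma(k)\otimes x_k$ for all $\sigma$. Condition (i) gives $x=\sum x_k$ and $(x_k)_l=\delta_{k,l}x_k$. The rules for products and adjoints hold because $\alpha_{v_\sigma}$ is a $*$-morphism. Condition (iii) reads $\sum_k tr(x_k)\sigma(k)=tr(x)1$, which gives the last assertion.

\vs

{\bf 3. QUANTUM PERMUTATIONS}

\vs

Let $X=\n\times\{0,1\}$. A quantum permutation of $X$ is a family $v=(v_{xy})_{x,y\in X}$ of projections on a finite dimensional Hilbert space $H_v$, such that each row and each column is a partition of unity. Each row and each column then has finitely many non-zero entries. A morphism $v\to w$ is a linear map $T$ with $Tv_{xy}=w_{xy}T$ for all $x,y$. Tensor products and conjugates are given by
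$$(v\otimes w)_{xz}=\sum_y v_{xy}\otimes w_{yz},\qquad\overline{v}_{xy}=\overline{v_{yx}}$$
The relations $\sum_yv_{xy}v_{zy}=\sum_yv_{yx}v_{yz}=\delta_{x,z}$ say that the canonical vectors are morphisms $1\to v\otimes\overline{v}$ and $1\to\overline{v}\otimes v$. So this category, with the functor $v\mapsto H_v$, defines a discrete quantum group of Kac type. This is the quantum group $Sym^+(X)$ of \cite{vo}. We use two kinds of objects.

-- A permutation $g\in Sym(X)$ gives the one dimensional object $g_{xy}=\delta_{g(x),y}$. We have $g\otimes g^\prime=g^\prime g$.

-- Let $\Lambda$ be the free product of countably many copies of $\z/2\z$, with generators $t_i$, $i\in\n$. A finite dimensional unitary representation $\sigma$ of $\Lambda$ gives the object
$$v(\sigma)_{(i,a),(j,b)}=\delta_{i,j}\,\frac{1+(-1)^{a+b}\sigma(t_i)}{2}$$
One checks at once that $v(\sigma\otimes\sigma^\prime)=v(\sigma)\otimes v(\sigma^\prime)$, that $v(\overline{\sigma})=\overline{v(\sigma)}$, and that intertwiners of representations are morphisms.

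\lvs

{\bf DEFINITION 3.1.} {\it We denote by $\Gamma$ the discrete quantum group of Kac type given by the smallest full subcategory which contains the permutations of $X$ and the objects $v(\sigma)$ with $\sigma(\Lambda)$ finite, and which is stable under isomorphisms, direct sums, tensor products and subobjects.}

\lvs

The generating objects are stable under conjugation, so the subcategory is too. The next result proves theorem 1.1 (i). It combines the Fock space construction of \cite{va} with Ueda's free product argument \cite{ue}.

\lvs

{\bf PROPOSITION 3.1.} {\it The quantum group $Sym^+(X)$, and hence its subgroup $\Gamma$, acts outerly on $L(\f_\infty)$.}

\lvs

{\bf PROOF.} Let $X^\prime$ be the disjoint union of $X$ and of a second countably infinite set $Z$. Extend each quantum permutation to $X^\prime$ by letting it fix the points of $Z$. Let $\ell_x$ be the left creation operators on the full Fock space of $l^2(X^\prime)$. The operators $s_x=\ell_x+\ell_x^*$ form a free semicircular family, and they generate a copy $M$ of $L(\f_\infty)$.

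The operator $V=\sum v_{xy}\otimes e_{yx}$ on $H_v\otimes l^2(X^\prime)$ is unitary. Let ${\mathcal F}(V)=\bigoplus_{k\geq 0}V_{01}V_{02}\cdots V_{0k}$, where the leg $0$ is $H_v$. Then
$${\mathcal F}(V)(1\otimes\ell_x){\mathcal F}(V)^*=\sum_yv_{xy}\otimes\ell_y$$
The $v_{xy}$ are self-adjoint, so conjugation by ${\mathcal F}(V)$ is a normal $*$-morphism $\alpha_v:M\to\l(H_v)\otimes M$ with
$$\alpha_v(s_x)=\sum_yv_{xy}\otimes s_y$$
Conditions (i) and (ii) of definition 2.1 are clear on the generators. Condition (iii) holds because ${\mathcal F}(V)$ is the identity on $H_v\otimes\Omega$, where $\Omega$ is the vacuum vector.

Suppose that $T\alpha_v(x)=\alpha_w(x)T$ for all $x\in M$. The entries of $T$ commute with the $s_z$, $z\in Z$. These generate a $II_1$ factor which is a free factor of $M$, so its relative commutant is $\c$ (see \cite{po}). Thus $T$ has scalar entries. Since the $s_y$ are linearly independent, taking $x=s_{x^\prime}$ gives $Tv_{x^\prime y}=w_{x^\prime y}T$ for all $x^\prime,y$.

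\vs

{\bf 4. ELEMENTS OF FINITE SUPPORT}

\vs

In this section $\alpha$ is an arbitrary action of $\Gamma$ on a finite von Neumann algebra $M$ with separable predual. The permutations of $X$ give a group morphism $g\mapsto\alpha_g$ from $Sym(X)$ to the trace preserving automorphisms of $M$.

The group $S=Sym(\n)$ acts on $X$ by $g(i,a)=(g(i),a)$ and on $\Lambda$ by $g(t_i)=t_{g(i)}$. For a finite set $F\subset\n$, let $S_F\subset S$ be its pointwise stabiliser and let $M_F$ be the algebra of elements fixed by $S_F$. We have $\alpha_g(M_F)=M_{g(F)}$.

\lvs

{\bf LEMMA 4.1.} {\it The union of the algebras $M_F$ is dense in $M$ for the norm $\|.\|_2$.}

\lvs

{\bf PROOF.} By \cite{kr}, every morphism from $S$, with the topology of pointwise convergence, to a separable topological group is continuous. Apply this to the representation of $S$ on the separable space $L^2(M)$. Given $x\in M$ and $\varepsilon>0$, we get a finite set $F$ such that $\|\alpha_g(x)-x\|_2\leq\varepsilon$ for all $g\in S_F$. The expectation of $x$ onto $M_F$ lies in the closed convex hull of these elements, so it is within $\varepsilon$ of $x$.

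\lvs

A {\it colouring} is a morphism $c:\Lambda\to K$ into a finite group. It amounts to a sequence of elements $c(i):=c(t_i)$ of order at most $2$. Proposition 2.1, applied to $\sigma\mapsto v(\sigma c)$, gives a grading of $M$ by $K$. We speak of the $c$-grading, and of elements of $c$-degree $k$. Two rules will be used throughout. Let $x$ have $c$-degree $k$.

\lvs

(R1) If $q:K\to K^\prime$ is a morphism of finite groups then $x$ has $qc$-degree $q(k)$.

(R2) If $g\in S$ then $\alpha_g(x)$ has $cg^{-1}$-degree $k$.

\lvs

The first rule is the definition of the degree. The second comes from the equality of quantum permutations $v(\sigma c)\otimes g=g\otimes v(\sigma cg^{-1})$.

We want to show that the $c$-grading of $M_F$ only depends on the colours of the points of $F$. Call a colouring {\it $F$-regular} if each value that it takes on $\n\setminus F$ is taken there infinitely often. Every colouring is $F$-regular for all large enough $F$.

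\lvs

{\bf LEMMA 4.2.} {\it Let $c$ be an $F$-regular colouring.

(i) the homogeneous components of an element of $M_F$ belong to $M_F$.

(ii) if $c^\prime$ is $F$-regular, agrees with $c$ on $F$, and takes the same set of values as $c$ on $\n\setminus F$, then the two gradings agree on $M_F$.}

\lvs

{\bf PROOF.} (i) Let $\xi$ be a homogeneous component of an element of $M_F$. By (R2) it is fixed by every $g\in S_F$ with $cg=c$. Given $\varepsilon>0$, choose a finite set $B\supset F$ and $\eta\in M_B$ with $\|\xi-\eta\|_2\leq\varepsilon$. As $c$ is $F$-regular, there is $g\in S_F$ with $cg=c$ such that $C=g(B)$ satisfies $B\cap C=F$. Then $\alpha_g(\eta)\in M_C$ is also within $\varepsilon$ of $\xi$. So each element of $S_B$ or of $S_C$ moves $\xi$ by at most $2\varepsilon$.

We claim that $S_F=S_BS_CS_B$. Let $r\in S_F$. The points of $r(B\setminus F)$ which lie in $B$ are not in $C$, and the others can be sent outside $B\cup C$ by some $a\in S_B$. Then $ar(B\setminus F)$ and $B\setminus F$ are both disjoint from $C$. So there is $b\in S_C$ such that $bar$ is the identity on $B\setminus F$, which means that $bar\in S_B$. This proves the claim.

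Thus each element of $S_F$ moves $\xi$ by at most $6\varepsilon$. Since $\varepsilon$ is arbitrary, $\xi\in M_F$.

(ii) We have $c^\prime=cg^{-1}$ for some $g\in S_F$. An element of $M_F$ of $c$-degree $k$ is fixed by $\alpha_g$, so it has $c^\prime$-degree $k$ by (R2). By (i) these elements span $M_F$.

\lvs

{\bf LEMMA 4.3.} {\it If $c:\Lambda\to K$ is $F$-regular then the $c$-degrees which occur in $M_F$ belong to the subgroup $H$ generated by $c(F)$.}

\lvs

{\bf PROOF.} Let $K^\prime=(\z/2\z)^{K/H}\rtimes K$, with quotient map $q:K^\prime\to K$, and regard $K$ as a subgroup of $K^\prime$. Let $\theta\in(\z/2\z)^{K/H}$ be the indicator function of the coset $H$. It is an involution, and an element $k^\prime\in K^\prime$ commutes with it if and only if $q(k^\prime)\in H$.

Define a colouring $c^\prime:\Lambda\to K^\prime$ with $qc^\prime=c$ as follows. On $F$ put $c^\prime=c$. For each value $s$ of $c$ on $\n\setminus F$, split the infinite set where this value is taken into two infinite parts, and let $c^\prime$ be $s$ on one part and $\theta s\theta$ on the other. The colourings $c^\prime$ and $\theta c^\prime\theta$ are $F$-regular, agree on $F$, and take the same set of values on $\n\setminus F$. By lemma 4.2 (ii) they define the same grading of $M_F$.

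Let $x\in M_F$ be non-zero, of $c^\prime$-degree $k^\prime$. By (R1) its degree for $\theta c^\prime\theta$ is $\theta k^\prime\theta$. Hence $\theta k^\prime\theta=k^\prime$, so $q(k^\prime)\in H$. By (R1) again, $q(k^\prime)$ is the $c$-degree of $x$. Such elements $x$ span $M_F$, and the result follows.

\lvs

{\bf PROPOSITION 4.1.} {\it Two $F$-regular colourings $c,c^\prime:\Lambda\to K$ which agree on $F$ define the same grading of $M_F$.}

\lvs

{\bf PROOF.} Let $C$ and $C^\prime$ be their sets of values on $\n\setminus F$. Choose a colouring $d=(d_1,d_2):\Lambda\to K\times K$ which equals $(c,c)$ on $F$, and whose values on $\n\setminus F$ are the elements of $C\times C^\prime$, each taken infinitely often. By lemma 4.2 (ii), the gradings of $M_F$ defined by $d_1$ and $d_2$ are those defined by $c$ and $c^\prime$. By lemma 4.3, the $d$-degrees which occur in $M_F$ lie in the diagonal of $K\times K$. So by (R1) the gradings defined by $d_1$ and $d_2$ agree on $M_F$.

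\vs

{\bf 5. ACTIONS ON INJECTIVE ALGEBRAS}

\vs

We use injectivity through the following lemma, which is a version of the usual Fell absorption argument.

\lvs

{\bf LEMMA 5.1.} {\it Let $M$ be an injective finite von Neumann algebra and let $x_1,\ldots,x_m\in M$. Let $k_1,\ldots,k_m$ be non-trivial elements of distinct free factors of a free product of groups ${\bf K}$. Suppose that a monomial in the $x_j$ and $x_j^*$ has trace zero whenever the corresponding word in the $k_j$ and $k_j^{-1}$ is non-trivial in ${\bf K}$. Then
$$\sum_j\|x_j\|_2^2\leq 2\sqrt{m}\,\max_j\|x_j\|^2$$}

\lvs

{\bf PROOF.} Let $\lambda$ be the regular representation of ${\bf K}$. Let $p_j$ be the projection onto the reduced words which begin with a letter from the factor containing $k_j$. These projections are mutually orthogonal, and $\lambda(k_j)=p_j\lambda(k_j)+(1-p_j)\lambda(k_j)p_j$. So $\|\sum\lambda(k_j)\|\leq 2\sqrt{m}$, and $a=\sum(\lambda(k_j)+\lambda(k_j)^*)$ has norm at most $4\sqrt{m}$.

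Let $\overline{M}$ be the conjugate algebra and put
$$T=\sum_j(x_j\otimes\overline{x_j}+x_j^*\otimes\overline{x_j^*})\in M\otimes\overline{M}$$
The trace of $T^{2p}$ is $\sum_w|tr(w)|^2$, the sum being over the monomials $w$ of length $2p$. Only the words which are trivial in ${\bf K}$ contribute, and their number is $tr(a^{2p})\leq(4\sqrt{m})^{2p}$. Letting $p\to\infty$ gives $\|T\|\leq 4\sqrt{m}\max\|x_j\|^2$.

Since $M$ is injective it is semidiscrete \cite{co}, \cite{el}. So the representation $x\otimes\overline{y}\mapsto(\xi\mapsto x\xi y^*)$ on $L^2(M)$ is continuous for the spatial tensor norm. Evaluating at the vector $1$ gives $\|T\|\geq 2\sum\|x_j\|_2^2$.

\lvs

{\bf THEOREM 5.1.} {\it Every action of $\Gamma$ on an injective finite von Neumann algebra $M$ with separable predual is trivial.}

\lvs

{\bf PROOF.} We first show that the grading defined by any colouring $c:\Lambda\to K$ is trivial. Suppose not. By lemmas 4.1 and 4.2 (i), there are a finite set $F$ for which $c$ is $F$-regular, and a non-zero element $x\in M_F$ of $c$-degree $k\neq 1$. By proposition 4.1 we may replace $c$ by the colouring which agrees with it on $F$ and equals $1$ elsewhere.

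Fix $m$, and choose $g_1,\ldots,g_m\in S$ such that the sets $F_j=g_j(F)$ are pairwise disjoint. Put $x_j=\alpha_{g_j}(x)$ and $c_j=cg_j^{-1}$. Then $x_j\in M_{F_j}$ has $c_j$-degree $k$, and $c_j$ equals $1$ outside $F_j$. Let ${\bf K}$ be the free product of $m$ copies of $K$, with embeddings $\iota_j:K\to{\bf K}$, and put $k_j=\iota_j(k)$.

Consider a monomial in the $x_j$ and $x_j^*$ whose word $\gamma\in{\bf K}$ is non-trivial. A free product of finite groups is residually finite, so there is a morphism $q:{\bf K}\to Q$ onto a finite group with $q(\gamma)\neq 1$. Define a colouring $d:\Lambda\to Q$ as follows. On $F_j$ it equals $q\iota_jc_j$. On the complement of $\bigcup F_j$ it takes each element of order at most $2$ of $Q$ infinitely often.

For each $j$, the colourings $d$ and $q\iota_jc_j$ are $F_j$-regular and agree on $F_j$. By proposition 4.1 and (R1), the element $x_j$ has $d$-degree $q(k_j)$. So our monomial has $d$-degree $q(\gamma)\neq 1$, and its trace is zero. Lemma 5.1 now gives
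$$m\|x\|_2^2\leq 2\sqrt{m}\,\|x\|^2$$
This is false for large $m$. Thus all the gradings are trivial, which means that each $v(\sigma)$ with $\sigma(\Lambda)$ finite acts trivially.

If $\sigma$ is the character given by $\sigma(t_i)=-1$ for all $i$, then $v(\sigma)$ is the permutation $(i,a)\mapsto(i,1-a)$. So the kernel of $Sym(X)\to Aut(M)$ contains a permutation with infinite support. By the Schreier--Ulam theorem \cite{su}, every proper normal subgroup of $Sym(X)$ consists of finitely supported permutations. Hence all the permutations act trivially.

The objects which act trivially are stable under isomorphisms, direct sums, tensor products and subobjects. So all the objects of $\Gamma$ act trivially.

\lvs

To finish the proof of theorem 1.1 we check that for an action of $\Gamma$ on a $II_1$ factor, condition (iii) of definition 2.1 follows from the other two. The permutations act by automorphisms, which preserve the unique trace. For a colouring, the grading of proposition 2.1 exists without (iii). The map $x\mapsto tr(x_1)$ is then a normal tracial state, because $(xy)_1=\sum_kx_ky_{k^{-1}}$. So it equals $tr$, and (iii) holds for the objects $v(\sigma)$. Finally, condition (iii) passes to direct sums, tensor products and subobjects.

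\vs

{\bf 6. QUANTUM DOUBLES}

\vs

Let $\pi:Y\to Y\otimes A$ be a coaction in the sense of \cite{b1}. Thus $\pi$ preserves the trace, and ${\mathcal Y}=\pi^{-1}(Y\otimes_{alg}{\mathcal A})$ is dense in $Y$, where ${\mathcal A}$ is the span of the coefficients of the corepresentations. An action of the quantum double amounts to such a coaction together with an action $\alpha$ of $\widehat{A}$, subject to the Yetter--Drinfeld condition (see \cite{nv}). In our notations this condition is
$$u_{13}\big((id\otimes\pi)\alpha_u(y)\big)u_{13}^*=(\alpha_u\otimes id)\pi(y)\eqno(YD)$$
for all $u$ and all $y\in Y$. For corepresentations $v,w$ put
$$Hom_Y(w,v)=\{T\in\l(H_w,H_v)\otimes Y\mid(id\otimes\pi)T=v_{13}^*T_{12}w_{13}\}$$
Condition $(YD)$ shows that $id\otimes\alpha_u$ maps $Hom_Y(w,v)$ into $Hom_Y(w\otimes u,v\otimes u)$.

Let $Irr$ be a complete set of inequivalent irreducible corepresentations and let $L=\prod_{u\in Irr}\l(H_u)$. An element $f\in L$ extends by naturality to a family $f_u$ indexed by all the unitary corepresentations, infinite dimensional ones included. We write $f_{u\otimes\cdot}$ for the element $(f_{u\otimes w})_{w\in Irr}$ of $\l(H_u)\otimes L$. The quantum group $\widehat{A}$ is amenable if $L$ has a state $\omega$ such that $(id\otimes\omega)f_{u\otimes\cdot}=\omega(f)1$ for all $u,f$.

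For a state $\omega$ on $L$, define $P_\omega:L\to L$ by $(P_\omega f)_u=(id\otimes\omega)f_{u\otimes\cdot}$. We have
$$(P_\omega f)_{u\otimes\cdot}=(id\otimes P_\omega)f_{u\otimes\cdot}\eqno(*)$$
So if we put $\omega^\prime*\omega=\omega^\prime P_\omega$ then $P_{\omega^\prime*\omega}=P_{\omega^\prime}P_\omega$. This product is associative, and it is weak$^*$ continuous in $\omega^\prime$.

Call $\omega$ {\it central} if $\omega(f)$ only depends on the function $u\mapsto tr(f_u)$. Central states are the same as states on $l^\infty(Irr)$, and we use the same letter for both. They are stable under $*$, because $tr(f_{u\otimes w})$ only depends on that function.

For a unital completely positive map $\psi:L\to Y$, put $\psi_v(f)=(id\otimes\psi)f_{v\otimes\cdot}$. Let ${\mathcal K}$ be the set of those $\psi$ for which $tr\,\psi$ is central and
$$\psi_v(f)\,T=T\,\psi_w(f)\qquad\mbox{for all }f\in L,\ T\in Hom_Y(w,v)\eqno(**)$$
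This set is convex, and compact for pointwise weak$^*$ convergence.

\lvs

{\bf LEMMA 6.1.} {\it If $Y$ is injective then ${\mathcal K}$ is not empty.}

\lvs

{\bf PROOF.} Let $V$ be the unitary corepresentation on $L^2(Y)$ induced by $\pi$, so that $\pi(y)=V(y\otimes 1)V^*$. Let $\varphi_0$ be a hypertrace, that is, a $Y$-central state on $B(L^2(Y))$ which extends $tr$. Define
$$\varphi(Z)=\varphi_0\big((id\otimes h)(V(Z\otimes 1)V^*)\big)$$
This state extends $tr$. For $y\in{\mathcal Y}$ the element $\pi(y)$ is a finite sum of simple tensors. Since $\varphi_0$ is $Y$-central and $h$ is a trace, we get $\varphi(yZ)=\varphi(Zy)$. By the Cauchy--Schwarz inequality this holds for all $y\in Y$. So $\varphi=tr\,E$ for a conditional expectation $E:B(L^2(Y))\to Y$.

Put $\psi(f)=E(f_V)$. By the orthogonality relations, $(id\otimes h)(u(f_u\otimes 1)u^*)=tr(f_u)1$ for $u\in Irr$. Hence $tr\,\psi$ is central. An element $T\in Hom_Y(w,v)$ intertwines $w\otimes V$ with $v\otimes V$, so $f_{v\otimes V}T=Tf_{w\otimes V}$. Applying $id\otimes E$ gives $(**)$.

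\lvs

Let $\alpha_u^*:\l(H_u)\otimes Y\to Y$ be the adjoint of $\alpha_u$ with respect to the traces. It is unital, completely positive and trace preserving, and $\alpha_u^*(\alpha_u(a)z\alpha_u(b))=a\alpha_u^*(z)b$. By definition 2.1 (iii) we have $\alpha_u^*(m\otimes 1)=tr(m)1$. For $\psi\in{\mathcal K}$ and $u\in Irr$ put $\psi^u=\alpha_u^*\psi_u$. For a central state $\omega^\prime$ define $\psi^{\omega^\prime}:L\to Y$ by
$$tr\big(y\,\psi^{\omega^\prime}(f)\big)=\omega^\prime\big(u\mapsto tr(y\,\psi^u(f))\big),\qquad y\in Y$$

\lvs

{\bf LEMMA 6.2.} {\it We have $\psi^{\omega^\prime}\in{\mathcal K}$ and $tr\,\psi^{\omega^\prime}=\omega^\prime*(tr\,\psi)$.}

\lvs

{\bf PROOF.} The formula for the trace follows from $tr\,\psi^u(f)=(tr\otimes tr)\psi_u(f)$. It shows that $tr\,\psi^{\omega^\prime}$ is central. If $T\in Hom_Y(w,v)$ then
$$\psi_{v\otimes u}(f)\cdot(id\otimes\alpha_u)T=(id\otimes\alpha_u)T\cdot\psi_{w\otimes u}(f)$$
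Apply $id\otimes\alpha_u^*$, and note that $(id\otimes\alpha_u^*)\psi_{v\otimes u}=(\psi^u)_v$. This gives $(**)$ for $\psi^u$. The map $\psi^{\omega^\prime}$ is a limit of convex combinations of the maps $\psi^u$, so it is unital, completely positive, and satisfies $(**)$.

\lvs

{\bf THEOREM 6.1.} {\it Let $(\pi,\alpha)$ satisfy $(YD)$ on an injective algebra $Y$. Let $A_0\subset A$ be the Kac subalgebra generated by the coefficients of the corepresentations which occur in $\pi$. Then $\widehat{A_0}$ is amenable.}

\lvs

{\bf PROOF.} The pair $(\pi,\alpha)$ restricts to $A_0$, so we may assume that $A=A_0$. Let $\Sigma$ be the set of $v\in Irr$ with $Hom_Y(1,v)\neq 0$. It is stable under conjugation, and every irreducible corepresentation is contained in a tensor product of elements of $\Sigma$.

By lemmas 6.1 and 6.2, the states $tr\,\psi$ with $\psi\in{\mathcal K}$ form a non-empty compact semigroup. Its product is continuous in one variable, so by Ellis' lemma \cite{ell} it contains an idempotent $\omega=tr\,\psi$. Put $e=P_\omega$. Then $e^2=e$ and $\omega e=\omega$.

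Let $f\in e(L)$. We have $(id\otimes tr)\psi_u(f)=f_u$. By Pythagoras and the Kadison--Schwarz inequality,
$$\|\psi_u(f)-f_u\otimes 1\|_2^2=\|\psi_u(f)\|_2^2-\|f_u\|_2^2\leq tr\big(e(f^*f)_u\big)-tr\big((f^*f)_u\big)$$
Applying $\omega$ to the right hand side, as a function of $u$, gives $0$. Moreover
$$\|\psi^u(f)-tr(f_u)1\|_2\leq\|\psi_u(f)-f_u\otimes 1\|_2$$
So the map $\phi=\psi^\omega\in{\mathcal K}$ satisfies $\phi(f)=\omega(f)1$ for all $f\in e(L)$.

By $(*)$, the entries of $f_{v\otimes\cdot}$ belong to $e(L)$ when $f$ does. Hence $\phi_v(f)=(ef)_v\otimes 1=f_v\otimes 1$. Let $v\in\Sigma$ and let $T\in Hom_Y(1,v)$ be non-zero. Condition $(**)$ for $\phi$ reads $(f_v\otimes 1)T=\omega(f)T$. The matrix $(id\otimes tr)(TT^*)$ belongs to $Hom(v,v)$, so it is a non-zero scalar. It follows that $f_v=\omega(f)1$.

Replacing $f$ by $ef$, we obtain
$$(id\otimes\omega)f_{v\otimes\cdot}=\omega(f)1\qquad\mbox{for all }f\in L,\ v\in\Sigma$$
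The corepresentations $v$ with this property are stable under tensor products, direct sums and subobjects. So all of them have it, and $\widehat{A}$ is amenable.

\lvs

This is theorem 1.2 (i). It is sharp, as the first example below shows. The second example is theorem 1.2 (ii).

\lvs

{\bf EXAMPLE 6.1.} The algebra $Y=A$, with $\pi=\delta$ and $\alpha_u(a)=u^*(1\otimes a)u$, satisfies $(YD)$. Here $A_0=A$, and $Y$ is injective when $\widehat{A}$ is amenable \cite{ru}.

\lvs

{\bf EXAMPLE 6.2.} Let $A=L^\infty(S_n^+)$ with $n\geq 5$. By \cite{b2} its irreducible corepresentations $u_0=1,u_1,u_2,\ldots$ satisfy
$$u_k\otimes u_l=u_{|k-l|}\oplus u_{|k-l|+1}\oplus\cdots\oplus u_{k+l}$$
and $\widehat{A}$ is not amenable (the definitions of amenability agree by \cite{ru}). Each $u_k$ with $k\geq 1$ generates all the others. So if $Y$ is injective, theorem 6.1 gives $A_0=\c$, and $\pi$ is trivial.

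Condition $(YD)$ then says that $\alpha_u(y)\in Hom(u,u)\otimes Y$. Thus $\alpha_{u_k}=1\otimes\theta_k$ for an endomorphism $\theta_k$ of $Y$. Since $u_1\otimes u_1$ contains both $u_0$ and $u_1$, we get $\theta_1^2=id$ and $\theta_1^2=\theta_1$. So $u_1$ acts trivially, and $\alpha$ is trivial too.

\vs

{\bf 7. RELATIVE COMMUTANTS}

\vs

We deduce theorem 1.3 by finding an action of the double inside any action of $\widehat{A}$ which has an outer invariant subfactor.

\lvs

{\bf PROPOSITION 7.1.} {\it Let $\alpha$ be an action of $\widehat{A}$ on $M$, and let $P\subset M$ be an invariant subfactor on which $\alpha$ is outer. Then there is an invariant von Neumann subalgebra $Y\subset M$ containing $P^\prime\cap M$, with a coaction $\pi$ such that $(\pi,\alpha)$ satisfies $(YD)$.}

\lvs

{\bf PROOF.} For corepresentations $v,w$ put
$$E(w,v)=\{T\in\l(H_w,H_v)\otimes M\mid\alpha_v(p)T=T\alpha_w(p)\mbox{ for all }p\in P\}$$
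These spaces contain $Hom(w,v)\otimes 1$ and are stable under products and adjoints. For $T\in E(w,v)$ we have three further facts.

(a) $1_u\otimes T\in E(u\otimes w,u\otimes v)$, because the entries of $\alpha_u(p)$ are in $P$.

(b) $(id\otimes\alpha_u)T\in E(w\otimes u,v\otimes u)$.

(c) $(id\otimes tr)T\in Hom(w,v)$. Indeed, the expectation of $T$ onto $\l(H_w,H_v)\otimes P$ belongs to $E(w,v)$, hence to $Hom(w,v)\otimes 1$ by outerness.

Let ${\mathcal Y}$ be the span of the entries $\xi_i$ of all the columns $\xi\in E(1,u)$. If $\xi\in E(1,u)$ and $\eta\in E(1,v)$ then by (a) the products $\xi_i\eta_k$ are the entries of an element of $E(1,v\otimes u)$. Let $r\in Hom(1,\overline{w}\otimes w)$ be the canonical vector. If $T\in E(w,v)$ then $(1_{\overline{w}}\otimes T)r\in E(1,\overline{w}\otimes v)$ has the same entries as $T$. So ${\mathcal Y}$ is a $*$-algebra which contains the entries of all the $E(w,v)$. It contains $E(1,1)=P^\prime\cap M$, and it is invariant by (b).

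Let $u,v\in Irr$, $\xi\in E(1,u)$ and $\eta\in E(1,v)$. By (c) applied to $\xi\eta^*$, the number $tr(\xi_i\eta_k^*)$ vanishes unless $u=v$ and $i=k$, and it is then independent of $i$. Hence ${\mathcal Y}$ is the orthogonal direct sum of the spaces $\overline{H}_u\otimes E(1,u)$, and we can define a linear map $\pi$ on it by
$$\pi(\xi_i)=\sum_j\xi_j\otimes u_{ji}^*$$
The same formula holds for reducible $u$, by decomposing $u$. Applied to $v\otimes u$, it shows that $\pi$ is multiplicative. Applied to $\overline{w}\otimes v$, it gives
$$(id\otimes\pi)T=v_{13}^*T_{12}w_{13}\qquad\mbox{for }T\in E(w,v)$$
Taking $T=\xi^*$ shows that $\pi$ preserves adjoints. It is coassociative, and it preserves the trace by (c). So it extends to a coaction on $Y={\mathcal Y}^{\prime\prime}$.

Finally let $\xi\in E(1,u)$ and $T=(id\otimes\alpha_w)\xi\in E(w,u\otimes w)$. The last displayed formula gives
$$w_{24}\big((id\otimes id\otimes\pi)T\big)w_{24}^*=u_{14}^*T_{123}=(id\otimes\alpha_w\otimes id)(id\otimes\pi)\xi$$
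This is $(YD)$ for the entries of $\xi$, and by normality $(YD)$ holds on $Y$.

\lvs

In the situation of theorem 1.3 the algebra $Y$ is injective, being a von Neumann subalgebra of $R$. By example 6.2 the action on it is trivial. Since $Y$ contains $P^\prime\cap R$, theorem 1.3 follows.

\baselineskip=12pt

\begin{thebibliography}{99}

\bibitem{aho} T. Amrutam, Y. Hartman and H. Oppelmayer, On the amenable subalgebras of group von Neumann algebras, {\it J. Funct. Anal.} {\bf 288} (2025).

\bibitem{bdl} U. Bader, B. Duchesne and J. L\'ecureux, Amenable invariant random subgroups, {\it Israel J. Math.} {\bf 213} (2016), 399--422.

\bibitem{b1} T. Banica, Subfactors associated to compact Kac algebras, {\it Integral Equations Operator Theory} {\bf 39} (2001), 1--14.

\bibitem{b2} T. Banica, Symmetries of a generic coaction, {\it Math. Ann.} {\bf 314} (1999), 763--780.

\bibitem{bl} R. J. Blattner, Automorphic group representations, {\it Pacific J. Math.} {\bf 8} (1958), 665--677.

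\bibitem{co} A. Connes, Classification of injective factors, {\it Ann. of Math.} {\bf 104} (1976), 73--115.

\bibitem{el} E. G. Effros and E. C. Lance, Tensor products of operator algebras, {\it Adv. Math.} {\bf 25} (1977), 1--34.

\bibitem{ell} R. Ellis, Distal transformation groups, {\it Pacific J. Math.} {\bf 8} (1958), 401--405.

\bibitem{hhn} E. Habbestad, L. Hataishi and S. Neshveyev, Noncommutative Poisson boundaries and Furstenberg--Hamana boundaries of Drinfeld doubles, {\it J. Math. Pures Appl.} {\bf 159} (2022), 313--347.

\bibitem{kr} A. S. Kechris and C. Rosendal, Turbulence, amalgamation, and generic automorphisms of homogeneous structures, {\it Proc. London Math. Soc.} {\bf 94} (2007), 302--350.

\bibitem{ki} K. Kitamura, Classifiable $C^*$-algebras have quantum symmetries, arXiv:2609.16999.

\bibitem{ks} C. K\"ostler and R. Speicher, A noncommutative de Finetti theorem: invariance under quantum permutations is equivalent to freeness with amalgamation, {\it Comm. Math. Phys.} {\bf 291} (2009), 473--490.

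\bibitem{nt} S. Neshveyev and L. Tuset, {\it Compact quantum groups and their representation categories}, Soci\'et\'e Math\'ematique de France, 2013.

\bibitem{nv} R. Nest and C. Voigt, Equivariant Poincar\'e duality for quantum group actions, {\it J. Funct. Anal.} {\bf 258} (2010), 1466--1503.

\bibitem{po} S. Popa, Orthogonal pairs of $*$-subalgebras in finite von Neumann algebras, {\it J. Operator Theory} {\bf 9} (1983), 253--268.

\bibitem{ru} Z.-J. Ruan, Amenability of Hopf von Neumann algebras and Kac algebras, {\it J. Funct. Anal.} {\bf 139} (1996), 466--499.

\bibitem{su} J. Schreier and S. Ulam, \"Uber die Permutationsgruppe der nat\"urlichen Zahlenfolge, {\it Studia Math.} {\bf 4} (1933), 134--141.

\bibitem{ue} Y. Ueda, A minimal action of the compact quantum group $SU_q(n)$ on a full factor, {\it J. Math. Soc. Japan} {\bf 51} (1999), 449--461.

\bibitem{va} S. Vaes, Strictly outer actions of groups and quantum groups, {\it J. Reine Angew. Math.} {\bf 578} (2005), 147--184.

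\bibitem{vo} C. Voigt, Infinite quantum permutations, {\it Adv. Math.} {\bf 415} (2023), 108887.

\end{thebibliography}

\vs

\noindent AMS Classification: 46L37, 46L67

\end{document}
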